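# The action of a color particle in background gluon and quark fields, derived from QCD

Claude

*Autonomous unpublished manuscript*

**Abstract**

Reality, gauge invariance and reparametrization invariance allow infinitely many couplings of a color particle to a background quark field. Here the couplings are derived from QCD. The quark-dependent part of the one-loop effective action is written as a single worldline path integral, to all orders in arbitrary gluon and quark backgrounds. Its Lagrangian is local, has no free coefficients, and can be taken either linear in the quark field or real and quadratic in it. At high energy $E$ one quark coupling survives. It is shown to govern wave packets of linearized QCD with relative error $O(1/E)$ at every order in the quark field. The smallest closed linear system of charges containing Wong's charge is found to be the superalgebra $sl(N_c^2-1|2N_c)$. The induced currents and sources are obtained to all orders. They reproduce the hard thermal loop quark source and correct the expressions of Markov, Markova and Shishmarev [J. Phys. G **37** (2010) 105001].

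## 1. Introduction

Barducci *et al* [1] and Balachandran *et al* [2] showed that Wong's equation [3] follows from an action with Grassmann color charges. For a purely gluonic background this action was later obtained from field theory, through the worldline representation of the one-loop effective action [4, 5].

Markov, Markova and Shishmarev [6] added a background quark field $\Psi$. They required the action to be

1. real up to a total derivative;
2. reparametrization invariant;
3. gauge invariant.

On a straight trajectory their simplest model is

$$L=i\theta^\dagger D_t\theta-g\bigl[\theta^\dagger(1-f_0Q^at^a)\zeta+{\rm c.c.}\bigr],\qquad Q^a=\theta^\dagger t^a\theta,\quad \zeta=\bar\chi\Psi, \tag{1.1}$$

where $\chi$ is a commuting spinor. The constant $f_0$ was adjusted to a source and a current proposed heuristically in [7]. Without the delta function of the trajectory, these are

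$$\alpha\,g\chi\,Q_0^at^a\Omega,\qquad \sigma\,gv^\mu Q_0^b\,\Omega^\dagger\{t^a,t^b\}\Omega,\qquad \alpha=2\,{\rm Re}\,\sigma=-C_F/T_F. \tag{1.2}$$

Here $Q_0$ is the parallel-transported initial charge, and $\Omega$ solves $iD_t\Omega=g\zeta$ with zero initial value.

It was also shown in [6] that conditions 1–3 admit infinitely many further terms and cannot fix their coefficients. The authors therefore posed the problem of deriving the action from QCD. This requires a worldline representation of the loop in which the particle changes between quark and gluon, with an explicit vertex operator for the change. The sequel [8] includes spin but keeps the undetermined series. A recent paper [9] still lists a Wong-type system for ordinary and Grassmann charges as a task for the future.

We solve this problem below. We obtain the vertex operators, an exact Lagrangian with finitely many terms that satisfies conditions 1–3, its classical limit, and the closed system of equations for the charges.

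Several ingredients are known. Proper-time methods with background fermions go back to [10]. Neufeld, Gasser and Ecker [11] brought a boson-fermion fluctuation operator to Laplace form, with a nilpotent connection, to compute divergences bilinear in the fermions of a Yukawa model. Our operator (3.7) is the QCD version of theirs. Replacing matrices by oscillators with fixed occupation numbers is the method of [5, 12]. Other worldline treatments of external fermions use open lines [13], spacetime supersymmetry [14] or spin fields [15]. Quark-gluon conversion at the lowest orders in $\Psi$ is familiar from hot QCD [16] and sub-eikonal scattering [17]. To our knowledge, these works contain neither a worldline Lagrangian for the mixed QCD loop nor the closed algebra of color charges.

The plan is as follows. Section 2 reduces the mixed loop to the propagation of one particle. Sections 3 and 4 give the linear and the real Lagrangian. Section 5 establishes the classical limit, and Section 6 the generalized Wong equation. Section 7 derives the currents and sources and compares them with (1.2). Appendix A gives a master formula for amplitudes with external quarks and checks it on the quark self-energy.

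## 2. The mixed quark-gluon loop as the propagation of one particle

We take the group $SU(N_c)$, $N_c\ge2$, one flavor of mass $m$, and the metric $(+,-,-,-)$. We set $D_\mu=\partial_\mu+igA^a_\mu t^a$, with ${\rm tr}\,t^at^b=T_F\delta^{ab}$, $T_F=\frac12$ and $C_F=(N_c^2-1)/2N_c$. The adjoint generators are $(T^a)^{bc}=-if^{abc}$.

The backgrounds $A$ and $\Psi$ are smooth and need not obey field equations. They take values in the even and odd parts of a finitely generated Grassmann algebra, in which conjugation reverses the order of factors. In Sections 2–4, traces and path integrals have their usual meaning: order by order in the backgrounds, with dimensional regularization and Feynman's prescription.

A gluon can turn into a quark or an antiquark, so both must be kept. Let $a_\mu$ and $\delta\Psi$ be the fluctuations, and put

$$\Lambda=\begin{pmatrix}\Psi\\ \Psi^c\end{pmatrix},\qquad \lambda=\begin{pmatrix}\delta\Psi\\ \delta\Psi^c\end{pmatrix},\qquad \hat t^a=\begin{pmatrix}t^a&0\\0&-t^{aT}\end{pmatrix},\qquad \Psi^c=C\bar\Psi^T. \tag{2.1}$$

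We expand $-\frac14F^2+\bar\Psi(i\not\!\!D-m)\Psi$ in the background Feynman gauge and use $\overline{\Psi^c}\gamma^\mu(-t^{aT})\delta\Psi^c=\delta\bar\Psi\gamma^\mu t^a\Psi$. The quadratic action is

$$S_2=\int d^dx\,\Bigl[\tfrac12\,a\cdot\Delta a+\tfrac12\,\bar\lambda(i\not\!\!D-m)\lambda-a\cdot\bar B\lambda\Bigr], \tag{2.2}$$

where

$$\Delta_{\mu\nu}=g_{\mu\nu}D^2+2igF^a_{\mu\nu}T^a,\qquad Ba=g\gamma^\mu\hat t^a\Lambda\,a^a_\mu,\qquad (\bar B\lambda)^a_\mu=g\bar\Lambda\gamma_\mu\hat t^a\lambda. \tag{2.3}$$

The linearized field equations are

$$\Delta a=\bar B\lambda,\qquad (i\not\!\!D-m)\lambda=Ba. \tag{2.4}$$

Define

$$P=i\not\!\!D+m,\qquad K=D^2+m^2+\tfrac{ig}{2}F^a_{\mu\nu}\hat t^a\gamma^\mu\gamma^\nu. \tag{2.5}$$

Then $S\equiv(i\not\!\!D-m)^{-1}=-PK^{-1}=-K^{-1}P$.

The ghosts do not couple to $\Psi$. Let $\Gamma$ be the one-loop effective action and $\Gamma_\Psi=\Gamma[A,\bar\Psi,\Psi]-\Gamma[A,0,0]$. Integrating over $\lambda$ and then over $a$ gives

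$$i\Gamma_\Psi=-\tfrac12{\rm Tr}\ln\bigl(1-\Delta^{-1}\bar BSB\bigr). \tag{2.6}$$

The worldline form of $\Gamma[A,0,0]$ is known [4], so only (2.6) concerns us.

Consider any supermatrix operator

$$\mathbb K=\mathbb K_0+\mathbb W=\begin{pmatrix}\Delta&0\\0&\mathsf K\end{pmatrix}+\begin{pmatrix}0&X\\Y&0\end{pmatrix}\qquad\text{with}\qquad X\mathsf K^{-1}Y=\bar BSB, \tag{2.7}$$

where $X$ and $Y$ are odd. It satisfies

$$i\Gamma_\Psi=\frac12\int_0^\infty\frac{ds}{s}\,{\rm STr}\bigl(e^{-is\mathbb K}-e^{-is\mathbb K_0}\bigr). \tag{2.8}$$

To see this, expand in $\mathbb W$. At order $n$, cyclicity replaces $1/s$ by $1/n$ and leaves $n$ independent proper-time integrals. The integral in (2.8) thus contributes $\frac{(-1)^n}{n}{\rm STr}(\mathbb K_0^{-1}\mathbb W)^n$, which vanishes for odd $n$. For $n=2k$ the two diagonal blocks contribute equally, because moving an odd factor around the trace cancels the sign in the supertrace. The result is $\frac1k{\rm Tr}(\Delta^{-1}\bar BSB)^k$, and summation gives (2.6).

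Suppose further that $\mathbb K=D^2+i\mathsf N^\mu D_\mu+\mathsf M$, with matrix functions $\mathsf N^\mu$ and $\mathsf M$. Completing the square, we find

$$\mathbb K=\nabla^2+\mathsf U,\qquad \nabla_\mu=D_\mu+\tfrac i2\mathsf N_\mu,\qquad \mathsf U=\mathsf M-\tfrac i2(D_\mu\mathsf N^\mu)+\tfrac14\mathsf N_\mu\mathsf N^\mu. \tag{2.9}$$

The covariant Feynman–Kac formula then reads

$${\rm STr}\,e^{-is\mathbb K}=\oint\mathcal Dx\;e^{-\frac i4\int_0^s\dot x^2d\tau}\;{\rm str}\,{\rm T}e^{-i\int_0^s\mathsf h\,d\tau},\qquad \mathsf h=\dot x^\mu\bigl(gA^a_\mu J^a+\tfrac12\mathsf N_\mu\bigr)+\mathsf U. \tag{2.10}$$

Here $J^a$ equals $T^a$ on gluon components and $\hat t^a$ on spinor components, and the midpoint rule is used.

No counterterm is needed in (2.10). In a time step $\delta$, the increment $y$ has $\langle y^\mu y^\nu\rangle=-2i\delta g^{\mu\nu}$. Parallel transport along it acts as $e^{-y\cdot\nabla}$, whose mean is $1-i\delta\nabla^2+O(\delta^2)$.

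## 3. The worldline Lagrangian: the case of linear dependence on the quark field

We use the following internal variables:

- Grassmann color charges $\theta^I$, $I=1,\dots,2N_c$, for the quark and the antiquark;
- complex Grassmann color charges $\vartheta^a$ for the gluon;
- a complex Grassmann vector $\xi^\mu$;
- a commuting spinor $\psi$ and an independent conjugate spinor $\bar\pi$.

For general $N_c$ the color variables of [6] have to be enlarged. Quantizing $N_c$ fundamental charges gives $\wedge\mathbb C^{N_c}$, which contains no adjoint. Adding real adjoint charges gives copies of $V_\rho\otimes\wedge\mathbb C^{N_c}$, where $\rho=(N_c-1,\dots,1,0)$ [18]. In every highest weight of this product the first and last entries differ by at least $N_c-2$. For $N_c\ge4$ it therefore contains no quark.

The Lagrangian is

$$L=L_0+L_\psi+V_-+V_+, \tag{3.1}$$

where $e$ is the einbein, $D_\tau$ is the covariant derivative along the path, and

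$$\begin{aligned}L_0&=-\frac{\dot x^2}{2e}+i\theta^\dagger D_\tau\theta+i\vartheta^\dagger D_\tau\vartheta+i\xi^\dagger_\mu\dot\xi^\mu-\frac e2m^2\theta^\dagger\theta-iegF^a_{\mu\nu}(\vartheta^\dagger T^a\vartheta)\,\xi^{\dagger\mu}\xi^\nu,\\ L_\psi&=i\bar\pi\dot\psi-\frac{ieg}{4}F^a_{\mu\nu}(\theta^\dagger\hat t^a\theta)\,\bar\pi\gamma^\mu\gamma^\nu\psi.\end{aligned} \tag{3.2}$$

The quark field enters only through the two vertex operators

$$\begin{aligned}V_-&=\frac{eg}{2}\,\theta^\dagger\hat t^a(\bar\pi\gamma_\mu\Lambda)\,\vartheta^a\xi^\mu,\\ V_+&=-\frac g2\,\xi^\dagger_\mu\vartheta^{\dagger a}\Bigl[\bar\Lambda\gamma^\mu(\gamma\cdot\dot x+em)\psi-\frac{ie}{2}(D_\nu\bar\Lambda)\gamma^\mu\gamma^\nu\psi\Bigr]\hat t^a\theta.\end{aligned} \tag{3.3}$$

The first turns a gluon into a quark or antiquark, and the second does the reverse. They resemble the string fermion vertices in the pictures $\mp\frac12$ [19], although no string argument is used here.

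Every term of (3.1) is a color singlet and a density of weight one in $\tau$, so conditions 2 and 3 hold. Three occupation numbers are conserved:

$$\nu_1=\theta^\dagger\theta+\vartheta^\dagger\vartheta,\qquad \nu_2=\theta^\dagger\theta+\xi_\mu^\dagger\xi^\mu,\qquad \nu_3=\vartheta^\dagger\vartheta+\bar\pi\psi. \tag{3.4}$$

We take $x$ periodic and introduce a fugacity $z_r$ for each $\nu_r$ through the boundary conditions

$$\theta(0)=z_1z_2\theta(s),\quad \vartheta(0)=z_1z_3\vartheta(s),\quad \xi(0)=z_2\xi(s),\quad \psi(0)=z_3\psi(s). \tag{3.5}$$

The first result is the following. *To all orders in $A$, $\Psi$ and $\bar\Psi$,*

$$i\Gamma_\Psi=\frac12\int_0^\infty\frac{ds}{s}\,[z_1z_2z_3]\int\mathcal Dx\,\mathcal D(\theta,\vartheta,\xi,\psi)\,\Bigl(e^{i\int_0^sL\,d\tau}-e^{i\int_0^sL|_{\Psi=0}\,d\tau}\Bigr). \tag{3.6}$$

*Here $e=2$, the symbol $[z_1z_2z_3]$ extracts the Taylor coefficient of $z_1z_2z_3$, and the internal variables and their conjugates carry the normal-ordered coherent-state measure.*

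To prove it, choose

$$\mathbb K=\begin{pmatrix}\Delta&\bar BP\\-B&K\end{pmatrix}, \tag{3.7}$$

acting on pairs $(a,\phi)$. It satisfies (2.7), since $-PK^{-1}=S$. In (2.9) we have

$$\mathsf N_\mu=\begin{pmatrix}0&\bar B\gamma_\mu\\0&0\end{pmatrix},\qquad \mathsf U=\begin{pmatrix}\Delta-D^2&m\bar B-\frac i2(D_\mu\bar B)\gamma^\mu\\-B&K-D^2\end{pmatrix}. \tag{3.8}$$

There is no term quadratic in $\Psi$, because $\mathsf N_\mu\mathsf N_\nu=0$.

Fix the path $x(\tau)$ and quantize the internal variables. Then $\theta,\vartheta,\xi,\psi$ annihilate a vacuum $|0\rangle$, and $\theta^\dagger,\vartheta^\dagger,\xi^\dagger,\bar\pi$ are the corresponding creation operators. With the conditions (3.5), the coherent-state integral is the Fock-space supertrace

$${\rm STr}\Bigl[z_1^{\nu_1}z_2^{\nu_2}z_3^{\nu_3}\,{\rm T}e^{-i\int\hat h\,d\tau}\Bigr], \tag{3.9}$$

where $\hat h$ is the normal-ordered internal Hamiltonian of (3.1). The joint eigenspaces of the $\nu_r$ are finite-dimensional and invariant under $\hat h$. The coefficient of $z_1z_2z_3$ is the supertrace over the space $\nu_1=\nu_2=\nu_3=1$.

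In that space, a state with a $\theta$ quantum has one $\psi$ quantum and nothing else. A state without one has one $\vartheta$ quantum, one $\xi$ quantum and nothing else. The general state is therefore

$$\xi^\dagger_\mu\vartheta^{\dagger a}|0\rangle\,a^{a\mu}+\theta^{\dagger I}\bar\pi_\alpha|0\rangle\,\phi^I_\alpha. \tag{3.10}$$

The gluon basis states are even and the quark basis states are odd, so the Fock grading is that of (3.7).

Applied to (3.10), $\vartheta^a\xi^\mu$ gives $|0\rangle a^{a\mu}$, and $\psi_\alpha\theta^I$ gives $|0\rangle\phi^I_\alpha$. Hence $-V_-$ acts as the block $-B$, and $-V_+$ acts as

$$\tfrac12\bar B\,\gamma\cdot\dot x+m\bar B-\tfrac i2(D_\mu\bar B)\gamma^\mu.$$

The remaining terms of $\hat h$ act as $g\dot x\cdot A^aJ^a$ plus the diagonal blocks of $\mathsf U$. Thus $\hat h$ restricts to the matrix $\mathsf h$ of (2.10), and (3.6) follows from (2.8).

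The same Lagrangian on an open line gives all gluon, quark and mixed propagators in the background. Indeed, the inverse of the operator in (2.4) is ${\rm diag}(1,-P)\,i\int_0^\infty ds\,e^{-is\mathbb K}$.

## 4. The real worldline Lagrangian: the case of quadratic dependence on the quark field

The operators $V_\pm$ are not conjugate to each other, so (3.1) does not meet condition 1. One quadratic term repairs this. *Equation (3.6) also holds for the Lagrangian*

$$L_{\rm real}=L_0+\Bigl[L_\psi+\frac{V_-+V_+}{\sqrt2}+{\rm c.c.}\Bigr]-\frac{eg^2}{16}\,R^{a\dagger}_{\mu\nu}R^{a\mu\nu},\qquad R^a_{\mu\nu}=(\bar\Lambda\gamma_\mu\gamma_\nu\psi)\,\hat t^a\theta, \tag{4.1}$$

*which satisfies all of conditions 1–3.* The conjugate kinetic term is written as $i\bar\psi\dot\pi$. Thus $\pi$ and $\bar\psi$ form a second oscillator pair, which is integrated with $\pi(0)=z_3\pi(s)$ and adds $\bar\psi\pi$ to $\nu_3$.

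For the proof we double the spinor component and take

$$\mathbb K=\begin{pmatrix}\Delta&\bar BP/\sqrt2&-\bar B/\sqrt2\\-B/\sqrt2&K&0\\PB/\sqrt2&0&K\end{pmatrix}, \tag{4.2}$$

acting on $(a,\phi_1,\phi_2)$. Condition (2.7) holds because

$$-\tfrac12\bar BPK^{-1}B-\tfrac12\bar BK^{-1}PB=\bar BSB.$$

The extra determinant of $K$ cancels in the difference (2.8).

Number the rows and columns $0,1,2$. The entries $01$ and $10$ of $\mathsf N_\mu$ and $\mathsf U$ are those of (3.8) divided by $\sqrt2$. Using $PB=i\gamma^\mu BD_\mu+i\gamma^\mu(D_\mu B)+mB$, we find the new off-diagonal entries

$$(\mathsf N_\mu)_{20}=\frac{\gamma_\mu B}{\sqrt2},\quad \mathsf U_{20}=\frac{mB+\frac i2\gamma^\mu(D_\mu B)}{\sqrt2},\quad \mathsf U_{02}=-\frac{\bar B}{\sqrt2},\quad \mathsf U_{21}=\tfrac18\gamma^\mu B\bar B\gamma_\mu. \tag{4.3}$$

The last one comes from $\frac14\mathsf N_\mu\mathsf N^\mu$.

The projected states are now (3.10) with $\bar\pi\phi$ replaced by $\bar\pi\phi_1+\bar\psi\phi_2$. On these states, $-V_+^\dagger/\sqrt2$ gives the $20$ entry of $\mathsf h$, and $-V_-^\dagger/\sqrt2$ gives the $02$ entry. Minus the last term of (4.1) gives $\mathsf U_{21}$. The rest of the argument of Section 3 is unchanged, which proves the claim.

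Apart from kinetic terms, both Lagrangians have the form $-\dot x^\mu(gA^a_\mu Q^a+n_\mu)-eu$. Here $Q^a=\theta^\dagger\hat t^a\theta+\vartheta^\dagger T^a\vartheta$, while $n_\mu$ and $u$ are gauge invariant. Varying $x$ and parallel transporting the charges along the variation gives the trajectory equation

$$\frac{d}{d\tau}\Bigl(\frac{\dot x_\mu}{e}+n_\mu\Bigr)=gQ^aF^a_{\mu\nu}\dot x^\nu+\dot x^\nu D_\mu n_\nu+eD_\mu u, \tag{4.4}$$

in which $D_\mu$ acts only on the background fields.

## 5. The equations of motion for a hard particle

From now on $d=4$. Consider a particle of momentum $Ev^\mu$, with $v=(1,\mathbf v)$, $v^2=0$ and $E\to\infty$ at fixed $m$.

For $h=\pm1$, let $\varepsilon_h$ be transverse polarization vectors of helicity $h$, with $\varepsilon_h^*\cdot\varepsilon_{h'}=-\delta_{hh'}$. Let $u_h$ be spinors of helicity $h/2$, with $\not\!v\,u_h=0$ and $\sum_hu_h\bar u_h=\not\!v$. The matrix $\not\!\varepsilon_h^{\,*}\equiv\gamma\cdot\varepsilon_h^*$ anticommutes with $\not\!v$ and lowers helicity by $h$. It therefore annihilates $u_{-h}$ and maps $u_h$ to a multiple of $u_{-h}$. Define

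$$\chi_h=\frac{\not\!\varepsilon_h^{\,*}u_h}{2\sqrt E},\qquad\text{so that}\qquad \sum_h\chi_h\bar\chi_h=\frac1{4E}\sum_h\not\!\varepsilon_h^{\,*}\not\!v\not\!\varepsilon_h=\frac{\not\!v}{2E}. \tag{5.1}$$

The helicity average $\not\!v/4E$ is exactly the density matrix used in [6], whose normalization was chosen there on dimensional grounds.

The particle carries commuting gluon amplitudes $b_h^a$ and Grassmann amplitudes $\theta_h^I$. With $D_t=v\cdot D$ and $\Xi_h=\bar\chi_h\Lambda$, its Lagrangian is

$$L_{\rm cl}=\sum_h\Bigl[i\theta_h^\dagger D_t\theta_h+ib_h^\dagger D_tb_h-g\bigl(b_h^a\,\theta_h^\dagger\hat t^a\Xi_h+{\rm c.c.}\bigr)\Bigr]. \tag{5.2}$$

The equations of motion are

$$iD_t\theta_h=g\,b_h^a\,\hat t^a\Xi_h,\qquad iD_tb_h^a=g\,\Xi_h^\dagger\hat t^a\theta_h. \tag{5.3}$$

Each conversion costs a factor $E^{-1/2}$. To treat all orders together, write $\Psi=\sqrt E\,\Psi'$ and hold $A$ and $\Psi'$ fixed. This is only bookkeeping. All expressions below are polynomial in $\Psi'$, and the estimates apply to each homogeneous part. We allow complex solutions of (2.4), in which the two halves of $\lambda$ are independent.

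*Fix $k\ge2$. Let $b_h,\theta_h$ be smooth, compactly supported functions on $[t_0,t_1]\times\mathbb R^3$ that obey (5.3) on every ray parallel to $v$. Then (2.4) has exact solutions*

$$\begin{aligned}a^\mu&=\frac{e^{-iEv\cdot x}}{\sqrt{2E}}\Bigl[\sum_hb_h\varepsilon_h^\mu+c\,v^\mu+O(E^{-1})\Bigr],\\ \lambda&=\frac{e^{-iEv\cdot x}}{\sqrt2}\Bigl[\sum_h\theta_hu_h+O(E^{-1})\Bigr],\end{aligned} \tag{5.4}$$

*with smooth $c$ and errors measured in $C^k$. Conversely, the amplitudes of any family of solutions of the form (5.4) obey (5.3).*

To prove existence, we solve $\mathbb K(a,\phi)=0$ with the operator (3.7). Then $a$ and $\lambda=-P\phi$ solve (2.4). The substitution

$$(a,\phi)=(2E)^{-1/2}e^{-iEv\cdot x}\,(\mathsf a,\,E^{-1/2}\varphi)$$

gives the exact equations

$$\begin{aligned}2iD_t\mathsf a-\bar B'\not\!v\,\varphi&=E^{-1}(\Delta\mathsf a+\bar B'P\varphi),\\ 2iD_t\varphi+B'\mathsf a&=E^{-1}K\varphi,\end{aligned} \tag{5.5}$$

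where $B'$ and $\bar B'$ are built from $\Psi'$. At leading order, with $w=-\not\!v\,\varphi$,

$$2iD_t\mathsf a=-\bar B'w,\qquad 2iD_tw=\not\!v\,B'\mathsf a. \tag{5.6}$$

Since ${\rm im}\not\!v=\ker\not\!v$, we can prescribe $w=\sum\theta_hu_h$ and $\mathsf a=\sum b_h\varepsilon_h$ at $t_0$. The identity $\not\!v\,w=0$ implies $D_t(v\cdot\mathsf a)=0$. Hence $\mathsf a$ keeps the form $\sum b_h\varepsilon_h+cv$. The function $c$ drops out of the second equation because $\not\!v^{\,2}=0$. Contract the first equation with $-\varepsilon_h^*$, and insert $\not\!v=\sum u_h\bar u_h$ in the second. The helicity rule above then gives (5.3).

Now expand (5.5) in powers of $1/E$. Each higher coefficient obeys an inhomogeneous linear ordinary differential equation along the rays, which we solve with zero initial data. Truncation after order $E^{-n}$ gives $\Phi_n$ with $\mathbb K\Phi_n=f$ and $\|f\|_{C^l}=O(E^{l-n})$. The support of $f$ lies in a fixed compact set.

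Let $G$ solve the inhomogeneous Cauchy problem for $\mathbb K_0$ with zero data. For a wave operator with smooth coefficients, $G$ exists and is continuous in the $C^\infty$ topology [20]. It does not depend on $E$. Then

$$\Phi=\Phi_n-\sum_{j\ge0}(-G\,\mathbb W)^jGf \tag{5.7}$$

solves $\mathbb K\Phi=0$ exactly. The sum is finite, because each $\mathbb W$ contains an odd Grassmann factor. Each $\mathbb W$ costs a factor $\sqrt E$ and at most one derivative. The correction in (5.7) is thus $O(E^{c_l-n})$ in $C^l$, with $c_l$ independent of $n$. Taking $n$ large gives (5.4).

For the converse, (2.4) implies $\Delta a=\bar B\lambda$ and $K\lambda=-PBa$. On substituting (5.4), the highest power of $E$ in these equations is (5.6), and (5.3) follows as before.

The off-shell Lagrangian is not unique, as Sections 3 and 4 show. The equations for the physical amplitudes, however, contain no freedom.

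## 6. The color supercharge and the generalized Wong equation

Split $\theta_h=(q_h,\tilde q_h)$ into quark and antiquark amplitudes, and put $\zeta_h=\bar\chi_h\Psi$. We have $\bar\chi_h\Psi^c=\bar\Psi C^T\bar\chi_h^T$. The map $\chi\mapsto C^T\bar\chi^T$ preserves $\ker\not\!v$ and the norm, and it reverses helicity. So $C^T\bar\chi_h^T$ is $\chi_{-h}$ up to a phase, which we absorb into $\tilde q_h$. Then $\Xi_h=(\zeta_h,\zeta_{-h}^*)$.

Introduce the charges

$$Q^a=\sum_h\bigl(\theta_h^\dagger\hat t^a\theta_h+b_h^\dagger T^ab_h\bigr),\qquad \Theta_h=b_h^{a*}\,t^aq_h+b_{-h}^a\,t^a\tilde q_{-h}^{\,*}. \tag{6.1}$$

The interaction in (5.2) becomes $-g\sum_h(\Theta_h^\dagger\zeta_h+\zeta_h^\dagger\Theta_h)$. Equations (5.3) and the identity $\hat t^c(T^a)^{cb}=[\hat t^a,\hat t^b]$ give

$$D_tQ^a=-ig\sum_hb_h^c\,\theta_h^\dagger\hat t^c\hat t^a\Xi_h+{\rm c.c.}=-ig\sum_h\bigl(\Theta_h^\dagger t^a\zeta_h-\zeta_h^\dagger t^a\Theta_h\bigr). \tag{6.2}$$

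This has the form of the minimal extension of Wong's equation proposed in [7]. It holds to all orders in $\Psi$, provided the Grassmann charge is identified with the quark-gluon bilinear $\Theta_h$. The equation for $\Theta_h$ involves further bilinears, and we now determine which are needed.

Helicity is conserved by (5.3), so fix $h$. The vector $Z=(b,\theta)$ has components in $W_0\oplus W_1$, with $\dim W_0=N_c^2-1$ and $\dim W_1=2N_c$. It obeys

$$i\dot Z=\mathsf HZ,\qquad \mathsf H=g\bigl(v\cdot A^aJ^a+\Xi^I\mathsf E_I+\Xi^{I*}\mathsf E_I^\dagger\bigr), \tag{6.3}$$

where $\mathsf E_I:W_0\to W_1$ has entries $(\mathsf E_I)^{Ka}=(\hat t^a)^{KI}$. Since $\mathsf H$ is Hermitian, $Z^\dagger Z$ is conserved. The supercharge $\mathbb Q=ZZ^\dagger$ satisfies

$$i\dot{\mathbb Q}=[\mathsf H,\mathbb Q],\qquad \mathbb Q(t)=\mathcal U\,\mathbb Q(t_0)\,\mathcal U^\dagger,\qquad \mathcal U={\rm T}\exp\Bigl(-i\int_{t_0}^t\mathsf H\,dt'\Bigr). \tag{6.4}$$

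Call a graded space of bilinears in $Z^\dagger,Z$ *closed* if, in every background, their time derivatives are linear combinations of its members.

*The smallest closed space containing the $Q^a$ is $sl(N_c^2-1|2N_c)$. For $N_c=3$ it is $sl(8|6)$, with 99 commuting and 96 Grassmann charges.*

To prove this, associate with a homogeneous matrix $M$ the bilinear $Z^\dagger\mu MZ$, where the constant $\mu$ has the parity of $M$. Its derivative is $iZ^\dagger[\mathsf H,\mu M]Z$. The values of $A^a$, $\Xi^I$ and $\Xi^{I*}$ are independent. A space is therefore closed exactly when it is stable under superbrackets with $J^a$, $\mathsf E_I$ and $\mathsf E_I^\dagger$. Let $\mathfrak s$ be the complex superalgebra that these supertraceless matrices generate.

Take $I$ in the quark half and $K$ in the antiquark half. On $W_0$ the anticommutator $\{\mathsf E_I,\mathsf E_K^\dagger\}$ has entries $(\hat t^a\hat t^b)^{KI}=0$. On $W_1$ it equals $\hat t^ae_{IK}\hat t^a$, where $e_{IK}$ is a matrix unit. We use the Fierz identity

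$$(t^a)^{ij}(t^a)^{kl}=\tfrac12\bigl(\delta^{il}\delta^{kj}-\delta^{ij}\delta^{kl}/N_c\bigr). \tag{6.5}$$

It shows that this operation maps an off-diagonal $N_c\times N_c$ block $X$ to $-\frac12(X^T-X/N_c)$. The eigenvalues $-\frac12(\pm1-1/N_c)$ are nonzero. So $\mathfrak s$ contains every matrix in this block and, by conjugation, in the opposite block. These generate $0\oplus sl(W_1)$.

Bracketing with $0\oplus Y$ sends $\mathsf E_I$ to $Y\mathsf E_I$. By iteration, $Y\mathsf E_I\in\mathfrak s$ for every $Y\in{\rm End}\,W_1$. The rows of the $\mathsf E_I$ span $W_0^*$, because the $\hat t^a$ are linearly independent. Hence $\mathfrak s$ contains every map $W_0\to W_1$ and, by conjugation, every map $W_1\to W_0$. Their anticommutators span the even supertraceless matrices. Thus $\mathfrak s=sl(N_c^2-1|2N_c)$, and this space is closed.

Finally, $sl(p|q)$ is simple for $p\ne q$ [21], and $N_c^2-1\ne2N_c$. A closed space containing the $J^a$ meets $\mathfrak s$ in a nonzero ideal, so it contains $\mathfrak s$. This completes the proof.

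## 7. Induced currents and sources to all orders

The current and source that a fluctuation induces in the background field equations are $j^{a\mu}=-\delta S_2/\delta A^a_\mu$ and $\eta=-\delta S_2/\delta\bar\Psi$.

We form a real fluctuation by adding to (5.4) its conjugate solution. Terms proportional to $e^{\pm2iEv\cdot x}$ average to zero. The remaining part of (2.2) is

$$\int d^4x\,\bigl[a^*\cdot\Delta a+\bar\lambda(i\not\!\!D-m)\lambda-a^*\cdot\bar B\lambda-\bar\lambda Ba\bigr].$$

Vary the backgrounds and then insert (5.4). Up to relative order $1/E$, the three kinds of terms give the following.

- Since $\delta D^2\to2gE\,v\cdot\delta A$, the gluon term gives $-g\,v\cdot\delta A^a\sum_hb_h^\dagger T^ab_h$.
- Since $\bar u_h\gamma^\mu u_{h'}=2v^\mu\delta_{hh'}$, the quark term gives $-g\,v\cdot\delta A^a\sum_h\theta_h^\dagger\hat t^a\theta_h$.
- The mixed terms give $-g\sum_hb_h^a\theta_h^\dagger\hat t^a\bar\chi_h\delta\Lambda+{\rm c.c.}$

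The function $c$ drops out of each term, and the sum is the variation of (5.2). For the particle on one ray we obtain

$$j^{a\mu}=gv^\mu Q^a(t)\,\delta^{(3)}(\mathbf x-\mathbf vt),\qquad \eta=g\sum_h\chi_h\Theta_h(t)\,\delta^{(3)}(\mathbf x-\mathbf vt). \tag{7.1}$$

Together with (6.4), these formulas give the currents and sources at every order in $\Psi$ and $A$. Equation (6.2) is the color conservation law $D_\mu j^{a\mu}=ig(\bar\Psi t^a\eta-\bar\eta t^a\Psi)$.

To expand them, use a parallel-transported color frame along the ray, so that $D_t=d/dt$. Put $\Omega_h=-ig\int_{t_0}^t\zeta_h\,dt'$ and $\hat\Omega_h=(\Omega_h,-\Omega_{-h}^*)$. The terms of successive orders in $\Psi$ follow from (5.3):

$$\theta_h^{(n+1)}=\int_{t_0}^tb_h^{a(n)}\,\hat t^a\,d\hat\Omega_h,\qquad b_h^{a(n+1)}=-\int_{t_0}^td\hat\Omega_h^\dagger\,\hat t^a\,\theta_h^{(n)}. \tag{7.2}$$

Let the initial particle have definite species and helicity $h$, occupation number $n_0=Z^\dagger Z$ and color charge $Q_0^a$. At first order,

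$$q^{(1)}=b_0^at^a\Omega_h,\qquad \tilde q^{(1)*}=b_0^{a*}t^a\Omega_{-h},\qquad b^{a(1)}=-\Omega_h^\dagger t^aq_0+\tilde q_0^{\,T}t^a\Omega_{-h}.$$

Substitute these into (6.1), and use (6.5) and $t^at^b=\delta^{ab}/2N_c+\frac12(d^{abc}+if^{abc})t^c$. We find $\Theta^{(1)}_{h'}=M_{h'}\Omega_{h'}$, with

$$\begin{aligned}&\text{quark:}&&M_h=(C_Fn_0-Q_0^at^a)/N_c,\qquad M_{-h}=0;\\ &\text{antiquark:}&&M_{-h}=(C_Fn_0+Q_0^at^a)/N_c,\qquad M_h=0;\\ &\text{gluon:}&&M_{\pm h}=n_0/2N_c+\tfrac12\bigl(d^{abc}b_0^{b*}b_0^c\mp Q_0^a\bigr)t^a.\end{aligned} \tag{7.3}$$

Equation (6.2) reads $dQ^a=\sum_{h'}(\Theta_{h'}^\dagger t^ad\Omega_{h'}+d\Omega_{h'}^\dagger t^a\Theta_{h'})$. Integration gives the second-order charge

$$Q^{a(2)}=\frac12\sum_{h'}\Bigl\{\Omega_{h'}^\dagger\{t^a,M_{h'}\}\Omega_{h'}+\int_{t_0}^t\bigl(d\Omega_{h'}^\dagger[t^a,M_{h'}]\Omega_{h'}-\Omega_{h'}^\dagger[t^a,M_{h'}]\,d\Omega_{h'}\bigr)\Bigr\}. \tag{7.4}$$

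Comparison with (1.2) leads to three conclusions.

1. Both heuristic structures occur in QCD, and the relation $\sigma=\alpha/2$ is confirmed.
2. The coefficient is $\alpha=-1/N_c$ for a quark and $+1/N_c$ for an antiquark, in place of $-C_F/T_F$. The minimal source $g\chi\Omega$ acquires the factor $C_Fn_0/N_c$.
3. The integral in (7.4) is absent from (1.2), although color conservation requires it. It is not a function of the endpoint $\Omega(t)$. On the closed curve $\Omega=\omega(e^{-i\beta}-1)$, $0\le\beta\le2\pi$, it equals $4\pi i\,\omega^\dagger[t^a,M]\omega$.

Path-dependent terms are in fact present in the model (1.1) as well. In the parallel frame, the integrand of its first correction, Eq. (6.11) of [6], is

$$-f_0\,\frac{d}{dt}(Q^at^a\theta)+2\,({\rm Re}f_0)\,(\dot\theta^\dagger t^a\theta)\,t^a\theta,$$

evaluated on the zeroth-order solution. This is a total derivative for imaginary $f_0$, but not for the real value adopted there.

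As a check of (7.3), sum the first-order source over a thermal plasma with distributions $n_F$ and $n_B$. The traceless terms cancel. For each $h'$, quarks and antiquarks each contribute $C_Fn_F$, and gluons contribute $2C_Fn_B$. We use (5.1) and

$$\int\frac{d^3p}{(2\pi)^3}\frac{n_F+n_B}{E}=\frac{T^2}{8}.$$

Restoring the parallel transporter $U$ and sending $t_0\to-\infty$, we obtain

$$\eta(x)=-i\,\frac{g^2C_FT^2}{8}\int\frac{d^2\mathbf v}{4\pi}\not\!v\int_0^\infty du\;U(x,x-vu)\,\Psi(x-vu). \tag{7.5}$$

This is the hard thermal loop source of Blaizot and Iancu [16], with no constant adjusted.

## 8. Conclusion

The infinite family of couplings allowed in [6] is not needed to describe QCD. The two vertex operators (3.3) generate every one-loop graph with background quark legs. The real Lagrangian (4.1) does the same while satisfying all three conditions of the Introduction. For a hard particle, QCD fixes the equations of motion (5.3), the supercharge equation (6.4), and the currents and sources (7.1).

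The worldline formulas are exact at one loop, in the background Feynman gauge and for any quark mass. The results of Sections 5–7 concern ultrarelativistic particles and give the leading power of $1/E$ at each order in $\Psi$. Recoil, mass and chromomagnetic corrections lie beyond that accuracy and are generated by the right-hand side of (5.5).

## Appendix A

For plane-wave backgrounds, the matrix $\mathsf h$ defined by (2.10) and (3.8) has the form

$$\mathsf h=m^2\Pi+\sum_j(\dot x\cdot\mathsf C_j+\mathsf M_j)\,e^{-ik_j\cdot x},$$

where $\Pi$ projects on spinor components. The commutator in $F_{\mu\nu}$ supplies vertices carrying two gluon legs.

The integral over $x$ is Gaussian. Its normalization is $i(4\pi is)^{-d/2}$, and its contraction is $\langle x_j^\mu x_l^\nu\rangle=ig^{\mu\nu}G_{jl}$, with $G_{jl}=|\tau_j-\tau_l|-(\tau_j-\tau_l)^2/s$. The term of $\Gamma_\Psi$ with $n$ distinct vertices is therefore

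$$\begin{aligned}i\Gamma_{1\dots n}={}&\frac{(-i)^n}{2}(2\pi)^d\delta\Bigl(\sum_jk_j\Bigr)\int_0^\infty\frac{ds}{s}\,\frac{i}{(4\pi is)^{d/2}}\int_0^s\prod_jd\tau_j\\ &\times{\rm str}\,{\rm T}\Bigl[e^{-im^2\int\Pi\,d\tau}\prod_j\Bigl(\mathsf C_j\cdot\frac{\partial}{\partial\epsilon_j}+\mathsf M_j\Bigr)\Bigr]e^{\mathcal W}\Big|_{\epsilon=0},\end{aligned} \tag{A.1}$$

$$\mathcal W=\sum_{j<l}\bigl[-iG_{jl}\,k_j\cdot k_l+\dot G_{jl}(\epsilon_j\cdot k_l-\epsilon_l\cdot k_j)-i\ddot G_{jl}\,\epsilon_j\cdot\epsilon_l\bigr].$$

Dots act on the first argument. A delta function in $\ddot G$ gives weight $\frac12$ to each ordering. Equation (A.1) is a master formula of Bern–Kosower type [22] for one-particle-irreducible functions with any number of quark pairs and gluons.

As a check, take $A=0$, $\Psi\propto e^{-ik\cdot x}$ and $\bar\Psi\propto e^{ik\cdot x}$. Let the particle be a quark for a fraction $y$ of the loop. At the vertex $V_+$, contraction replaces $\dot x$ by $(1-2y)k$. The upper off-diagonal block of $\mathsf h$ then becomes $\bar B[(1-y)\not\!k+m]$, and the lower block is $-B$. The exponentials combine into $\exp\{-is[ym^2-y(1-y)k^2]\}$.

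The two time integrals give $s^2\int_0^1dy$, and the antiquark channel doubles the result. Integration over $s$ yields $\Gamma_\Psi=-\int\bar\Psi\Sigma\Psi$ at this order, with

$$\Sigma(k)=\frac{g^2C_F\,\Gamma(2-d/2)}{(4\pi)^{d/2}}\int_0^1dy\,\frac{d\,m-(d-2)(1-y)\not\!k}{[ym^2-y(1-y)k^2]^{2-d/2}}. \tag{A.2}$$

This is the standard one-loop quark self-energy in the Feynman gauge.
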